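\documentclass[prd,eqsecnum,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Renormalization-Group Evolution of Chiral Gauge Theories\\ with an Arbitrary Vectorlike Subsector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study SU($N$) gauge theories, $N\ge3$, with a symmetric tensor $S$, $N+4$ conjugate fundamentals $\bar F$, and any vectorlike subsector allowed by asymptotic freedom. The conjectured inequality $f_{IR}\le f_{UV}$ was known to hold on the most-attractive-channel flow for three special subsectors, and was reported to fail for $p$ pairs $F+\bar F$ when $p/N>15/8$ at large $N$. We show that this failure comes from continuing the sequential gauge symmetry breaking through theories too weakly coupled to condense. When the condensation criterion is applied at every stage, the flow obeys the inequality for every $N$ and every vectorlike subsector. As in earlier work, we assume that interactions do not raise the pressure at an infrared fixed point. In the strip $2.58N-5.4<p<2.94N$ we must assume that they lower it by a small amount: 2.6\% always suffices, and 0.09\% at large $N$. We also prove a bound on $f_{UV}-f_{IR}$ for infrared-free Higgs phases that does not depend on the condensation channel.
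\end{abstract}

\maketitle

\section{Introduction}

Which massless particles survive when an asymptotically free chiral gauge theory evolves from the ultraviolet (UV) to the infrared (IR)? The theory may reach an interacting fixed point, confine with massless composite fermions \cite{by}, or form condensates that break its own gauge symmetry in stages \cite{mac}. No general method decides among these outcomes, so it matters whether the approximate methods we have agree with one another.

Three such methods are the two-loop beta function, the most-attractive-channel (MAC) criterion \cite{mac}, and the conjectured degree-of-freedom inequality (DFI) of Refs.~\cite{acs,acss}. They have been compared in detail \cite{acss,ads,as} in the $Sp$ theory \cite{by}, which has gauge group SU($N$) and fermions $S+(N+4)\bar F+p(F+\bar F)$. Appelquist and Shrock \cite{as} followed the MAC until the gauge group is completely broken. They found that the DFI then fails for $p>(15N^2-25N-12)/(8N)$, well inside the range where condensation is expected. This conflict led Shi and Shrock \cite{ss} to replace the fundamental pairs by adjoints, by rank-$N/2$ antisymmetric tensors, or by pairs $S+\bar S$. Their main result is that the expected evolution of these three families always obeys the DFI. Further individual models and phases were tested in Refs.~\cite{ss2,bk}. Other approaches to these theories are found in Refs.~\cite{cmt,frg,bd}.

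Here we extend the result of Ref.~\cite{ss} to all vectorlike subsectors, with any mixture of representations. This includes the $Sp$ theory itself. The key observation is that each breaking step lowers the number of colors and leaves $p$ fixed. The descendant theories therefore become more weakly coupled, and the sequence stops on entering the conformal window. The steps responsible for most of the reported violation never occur. We also obtain a bound that makes no use of the MAC. For large enough $N$ it covers every infrared-free Higgs phase of the irreducibly chiral theory.

The MAC criterion and the estimate of the critical coupling are hypotheses about strong dynamics, here as in Refs.~\cite{as,ss}. We prove what follows from them and from a stated condition on the fixed-point pressure. We do not prove the DFI itself.

Section \ref{methods} fixes the assumptions. Section \ref{sp} treats the $Sp$ theory and Sect.~\ref{general} a general subsector. The main result is stated and proved in Sect.~\ref{compare}. Section \ref{largeN} discusses large $N$, and Sect.~\ref{higgs} gives the channel-independent bound. We conclude in Sect.~\ref{concl}. The group theory is collected in Appendix \ref{app}.

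\section{Theoretical Framework and Methods of Analysis}
\label{methods}

\subsection{Beta Function}

Let the massless left-handed fermions form a representation $V=\oplus_i n_iR_i$ of a simple group $G$, with total index $T(V)=\sum_in_iT(R_i)$. With $a=\alpha/(4\pi)$ one has $d\alpha/d\ln\mu=-2\alpha(b_1a+b_2a^2+\cdots)$, where
\begin{align}
3b_1&=11C_2(G)-2T(V),\\
3b_2&=34C_2(G)^2\nonumber\\
&\quad-2\sum_in_i[5C_2(G)+3C_2(R_i)]T(R_i).
\end{align}
If $b_1>0>b_2$, there is a two-loop IR zero at $a_{IR}=-b_1/b_2$ \cite{bz}.

\subsection{Most-Attractive-Channel Approach}

The attractiveness of a channel $R_1\times R_2\to R_3$ is $\Delta C_2=C_2(R_1)+C_2(R_2)-C_2(R_3)$. The ladder estimate of its critical coupling, as used in Ref.~\cite{ss}, is $\alpha_{cr}=2\pi/(3\Delta C_2)$. We define the \emph{expected flow} by two rules, applied to each effective theory in turn.

\emph{Channel rule.} The candidate channel is the MAC among those allowed by Fermi statistics. A gauge-singlet condensate pairs as many copies as possible, with equal masses. When only $S$, $F$ and $\bar F$ remain, the channel is $S\times\bar F\to F$, as in Refs.~\cite{as,ss}. This is the unique MAC for four or more colors, and it is tied with $S\times S\to\bar S$ for three. Two colors are discussed in Sect.~\ref{small}.

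\emph{Threshold rule.} An asymptotically free theory condenses if it has no IR zero or if $4\pi a_{IR}>\alpha_{cr}$. Both cases are summarized by
\begin{equation}
b_1>0,\qquad 6\,\Delta C_2\,b_1+b_2>0 .
\label{thr}
\end{equation}
If (\ref{thr}) fails, the flow ends in that theory.

\subsection{Degree-of-Freedom Inequality}

Write the pressure as $f(T)\pi^2T^4/90$. The DFI \cite{acs} is
\begin{equation}
\Delta f\equiv f(\infty)-f(0)=f_{UV}-f_{IR}\ge0 .
\end{equation}
Free fields give $f=2N_v+\frac74N_f+N_s$, where $N_v$, $N_f$ and $N_s$ count vectors, Weyl fermions and real scalars. A Weyl fermion has two helicity states in any representation. We therefore use the weight $7/4$ also for self-conjugate representations, for which Ref.~\cite{ss} uses $7/8$.

If the flow ends in a gauge theory with free count $f_0=2\dim G+\frac74\dim V$, we write its contribution to $f_{IR}$ as $f_0-\epsilon$. For an IR-free theory $\epsilon=0$. At an interacting fixed point, the known two-loop pressure \cite{az,mps} gives the leading term
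\begin{equation}
\epsilon_1=\tfrac52\,a_{IR}\,\dim G\,[4C_2(G)+5T(V)]>0 .
\label{eps1}
\end{equation}
Throughout we assume $\epsilon\ge0$. This is the DFI for a theory that does not condense, and it is also used in Ref.~\cite{ss}. In a limited range of parameters we need the stronger condition
\begin{equation}
\epsilon\ge\min\left\{\frac{f_0}{39},\ \frac{\epsilon_1}{4}\right\}.
\label{P}
\end{equation}
It holds at weak coupling. At the couplings where we use it, higher-order terms are not negligible, and (\ref{P}) is an assumption.

To each condensation step we assign
\begin{equation}
\delta=2\,\Delta N_v+\tfrac74\,\Delta N_f-N_{NGB}.
\end{equation}
Here $\Delta N_v$ and $\Delta N_f$ count the fields that become massive. $N_{NGB}$ is the number of broken flavor generators of the effective theory in which the step occurs. The exact symmetries act through this flavor group, so $N_{NGB}$ is an upper bound on the number of new Nambu-Goldstone bosons (NGBs). The NGBs and the gauge-singlet fermions interact only through irrelevant operators, and any further masses they acquire lower $f_{IR}$. Adding the steps gives
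\begin{equation}
\Delta f\ge\sum_{\rm steps}\delta+\epsilon .
\label{sum}
\end{equation}

\section{The $Sp$ Theory}
\label{sp}

\subsection{Beta Function and Threshold}

Let $Sp_M$ denote the $Sp$ theory with gauge group SU($M$). It has
\begin{align}
b_1&=3M-2-\tfrac23p,\\
b_2&=\tfrac{13}2M^2-15M+\tfrac12+\frac6M-p\Big(\frac{13M}3-\frac1M\Big),\\
f_0&=2(M^2-1)+\tfrac74M\big(\tfrac32M+\tfrac92+2p\big).
\label{f0}
\end{align}
The channel $S\times\bar F\to F$ has $\Delta C_2=(M+2)(M-1)/M$. The second condition in (\ref{thr}) then becomes $p<p_{cr}(M)$, where \cite{ss}
\begin{equation}
p_{cr}(M)=\frac{147M^3-54M^2-285M+180}{50M^2+24M-54}.
\end{equation}
For $M=2,3,4,5$, condensation thus requires $p\le2,5,9,11$, respectively. In general
\begin{equation}
p_{cr}(M)<2.94M-2.49 ,
\label{lin}
\end{equation}
since the right side minus the left, multiplied by the denominator, equals $0.06M^2+66.48M-45.54$.

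\subsection{A Single Breaking Step}

Denote the $S$ field by $\psi^{ab}$ and the $n=M+4+p$ conjugate fundamentals by $\chi_{a,i}$. The condensate $\langle\psi^{Mb\,T}C\chi_{b,1}\rangle$ breaks SU($M$) to SU($M-1$). It gives mass to $2M-1$ gauge bosons and $2M$ Weyl fermions. The remaining charged fermions are those of $Sp_{M-1}$, with the same $p$.

The flavor group is ${\rm U}(1)_S\times{\rm U}(n)\times{\rm U}(p)$ with one anomalous U(1) removed, and has dimension $n^2+p^2$. The condensate reduces U($n$) to ${\rm U}(1)\times{\rm U}(n-1)$. Its phase can be undone by a broken color generator, so no further U(1) is lost. Hence $N_{NGB}=2n-2$, and
\begin{equation}
\delta_M=2(2M-1)+\tfrac72M-(2n-2)=\tfrac{11}2M-8-2p .
\label{step}
\end{equation}

\subsection{Termination of the Sequence}

References \cite{as,ss} repeat this step until no gauge symmetry is left. That is inconsistent with the threshold rule for every $p\ge3$. For $p\ge6$ it even requires condensation in a theory that is not asymptotically free.

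Suppose that the flow starts from $Sp_N$ and stops at $Sp_M$ after $c=N-M\ge1$ steps, with $M=1$ denoting complete breaking. The last step took place in $Sp_{M+1}$, so by (\ref{lin})
\begin{equation}
p<p_{cr}(M+1)<2.94M+0.45 .
\label{last}
\end{equation}
For $M\ge3$ this gives $b_1>0$, and for $M=2$ so does $p\le5$. Since $Sp_M$ fails (\ref{thr}), it has $b_2<0$. Thus for $M\ge2$ the flow ends at an interacting fixed point.

Summing (\ref{step}) over SU($N$), \dots, SU($M+1$) gives
\begin{align}
\Delta_0&=\tfrac14(N-M)\,[11(N+M)-21-8p]\nonumber\\
&=\tfrac14\,c\,(11c-y),\qquad y\equiv8p+21-22M .
\label{D0}
\end{align}
This counts the NGBs for $c$ distinct condensation scales. If the condensates are equal, a color-flavor-locked SU($c$) survives, as in Ref.~\cite{as}. The NGB count then drops by $c(c-1)$, and $\Delta f$ only increases.

\section{Theory with a General Vectorlike Subsector}
\label{general}

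\subsection{Particle Content}

We now take
\begin{equation}
V=S+(N+4)\bar F+p(F+\bar F)+W .
\label{content}
\end{equation}
Here $W$ is any self-conjugate sum of \emph{higher} representations, meaning irreducible ones other than $1$, $F$ and $\bar F$. Asymptotic freedom requires
\begin{equation}
p+T(W)<\tfrac12(9N-6).
\label{AF}
\end{equation}
By Appendix \ref{app}, every higher representation has $T\ge1$ and dimension $d\ge3N/2$.

A singlet condensate is allowed for each representation in $W$, except for a pseudoreal one that occurs only once. The only pseudoreal representations compatible with (\ref{AF}) are the 20 of SU(6) and the 252 of SU(10). We return to them in Sect.~\ref{pseudo}.

\subsection{Most Attractive Channel}
\label{macsec}

Let $C_*$ be the largest Casimir among the representations in $W$ with an allowed singlet channel. We show that the MAC is a singlet channel, with $\Delta C_2=2C_*$.

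If both fermions have Casimir at most $C_*$, then $\Delta C_2\le2C_*$, with equality only for a singlet. It remains to consider channels containing $S$ when $C_2(S)>C_*$. In that case $\bar S$ is absent.

The channel $S\times S$ has $\Delta C_2\le2+4/N<2C_*$. A channel $S\times R$ with $C_2(R)\le C_*$ contains no singlet, so
\begin{equation}
\Delta C_2\le C_*+C_2(S)-C_2(F).
\label{mixed}
\end{equation}
For $N\ge5$ we have $C_*\ge C_2(A)$, where $A$ is the rank-2 antisymmetric tensor. Also
\begin{equation}
C_2(A)-C_2(S)+C_2(F)=\frac{N^2-4N-1}{2N}>0,
\end{equation}
so (\ref{mixed}) is less than $2C_*$. For $N=3$ the same follows from $C_2(S)-C_2(F)=2<3\le C_*$. For $N=4$, $C_2(S)-C_2(F)=21/8$, and $C_*\ge4$ unless $W$ consists of sextets. In that last case $2C_*=5$, while $S\times\bar F$, $S\times6$ and $S\times F$ give at most $9/2$, $3$ and $3/2$.

The representations in $W$ therefore condense first, in order of decreasing Casimir, for as long as (\ref{thr}) holds. These steps preserve SU($N$).

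\subsection{Global Flavor Symmetry Breaking}

Let one such step give mass to $m$ multiplets of dimension $d$. Table \ref{patterns} lists the possible patterns. The anomaly removes one U(1) from both the initial and the final group, so it does not affect the count. In every row $N_{NGB}\le m(m+3)/2$.

Equation (\ref{AF}) and $T\ge1$ give $m+3<9N/2$. With $d\ge3N/2$ we obtain
\begin{equation}
\delta\ge m\Big(\frac{7d}4-\frac{m+3}2\Big)>\frac{3mN}8>0 .
\label{vstep}
\end{equation}
So every singlet condensation of a higher representation strictly lowers the count, whatever else the theory contains.

\begin{table}
\caption{Singlet condensation of $q$ copies of a self-conjugate representation, or of $q$ conjugate pairs. Sp($q$) acts on $q$ flavors.}
\label{patterns}
\footnotesize
\begin{tabular}{lccc}
\hline\hline
type & unbroken group & $m$ & $N_{NGB}$\\
\hline
real & O($q$) & $q$ & $q(q+1)/2$\\
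pseudoreal, $q$ even & Sp($q$) & $q$ & $q(q-1)/2$\\
pseudoreal, $q$ odd & Sp($q-1$)$\times$U(1) & $q-1$ & $q(q+1)/2-1$\\
complex, not $S$ & U($q$) & $2q$ & $q^2$\\
$S+\bar S$ & U($q$)$\times$U(1) & $2q$ & $q^2+2q$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Unpaired Pseudoreal Fermions}
\label{pseudo}

\emph{SU(10).} The 252 has $T=35$ and $C_2=55/4$. By (\ref{AF}) it is the only multiplet in $W$. Then $b_1\le14/3$, $b_2<-1628$ and $\Delta C_2\le55/2$. Condition (\ref{thr}) fails, so nothing condenses and $\Delta f=\epsilon\ge0$.

\emph{SU(6).} The 20 has $T=3$ and $C_2=21/4<C_2(S)$. If one copy is unpaired, its channels with $20$, $S$, and $F$ or $\bar F$ have $\Delta C_2\le9/2$, $4$ and $7/2$, respectively. Its other channels obey (\ref{mixed}). The rest of $W$ therefore condenses first, as before.

If the flow continues, the theory is $Sp_6$ with one 20, and its MAC is $S\times\bar F\to F$, with $\Delta C_2=20/3$. Now $b_1=14-2p/3$ and $b_2=54-155p/6$, so (\ref{thr}) requires $p\le11$. The step then has $\delta_6=25-2p\ge3$.

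The descendant is a theory of the form (\ref{content}) with $N=5$ and $W=10+\overline{10}$. For $N=5$, Eq.~(\ref{D0}) and the limits $p\le11,9,5,2$ for $M=4,3,2,1$ give $\Delta_0\ge-5/2$. The sum of all steps is therefore positive.

\section{Comparison with Degree-of-Freedom Inequality}
\label{compare}

\subsection{Main Result}

\noindent\textbf{Result 1.} \emph{Let $N\ge3$, let (\ref{content}) be asymptotically free, and let the theory follow the expected flow.}

\emph{(a) If $p\le2.58N-5.4$ or $p\ge p_{cr}(N)$, then $\epsilon\ge0$ implies $\Delta f\ge0$.}

\emph{(b) For every $p$, condition (\ref{P}) at the final fixed point implies $\Delta f\ge0$.}

\medskip

\emph{Proof.} Flows that leave an unpaired pseudoreal fermion were settled in Sect.~\ref{pseudo} using only $\epsilon\ge0$. Every other flow consists of singlet steps, possibly followed by a sequence $Sp_N\to Sp_M$. The singlet steps are positive by (\ref{vstep}). If no sequence follows, which is the case for $p\ge p_{cr}(N)$, then (\ref{sum}) gives the claim. Otherwise $\Delta f\ge\Delta_0+\epsilon$, and we need only consider $\Delta_0<0$, that is, $y>11c$.

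This condition reads $11(N+M)<8p+21$. Equation (\ref{last}) gives $M>(p-0.45)/2.94$. Together they imply $p>2.58N-5.4$, which proves (a).

For (b) we must show that $-\Delta_0$ is at most $f_0/39$ and at most $\epsilon_1/4$. For $Sp_M$, Eq.~(\ref{eps1}) is
\begin{equation}
\epsilon_1=\frac{5b_1}{2|b_2|}\,(M^2-1)(9M+15+5p).
\label{e1sp}
\end{equation}

For $M=1$ we have $p\le2$ and $c\ge2$, so $y\le15<11c$ and $\Delta_0>0$. For $M=2$ and $M=3$ we have $p\le5$ and $p\le9$, respectively. Then $y>11c$ has only the four solutions in Table \ref{cases}, and each satisfies both bounds.

Now let $M\ge4$. Maximizing $-\Delta_0$ over $c$ and using (\ref{last}) gives
\begin{equation}
-\Delta_0\le\frac{y^2}{176}<\frac{(1.52M+24.6)^2}{176}<0.335M^2 .
\label{def}
\end{equation}
Since $y>11$, we also have $p>2.75M-1.25$. Equation (\ref{f0}) then gives $f_0>14.25M^2$, so
\begin{equation}
\frac{-\Delta_0}{f_0}<\frac{(1.52+24.6/M)^2}{2508}<\frac1{39}.
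\label{frac}
\end{equation}
Next, (\ref{last}) gives $b_1>1.04M-2.3$ and $|b_2|<M(6.24M+16.95)$. The lower bound on $p$ gives $9M+15+5p>22.75M$. Hence
\begin{equation}
\frac{\epsilon_1}{M^2}>56.875\,\frac{1.04M-2.3}{6.24M+16.95}\Big(1-\frac1{M^2}\Big)>2.36 .
\end{equation}
The last step holds because the middle expression increases with $M$ and exceeds 2.36 at $M=4$. With (\ref{def}) this gives $-\Delta_0<\epsilon_1/7$, completing the proof.

\begin{table}
\caption{All sequences with $M\le3$ and $\Delta_0<0$.}
\label{cases}
\begin{tabular}{cccccc}
\hline\hline
$N$ & $p$ & $M$ & $-\Delta_0$ & $f_0$ & $\epsilon_1$\\
\hline
3 & 5 & 2 & 1.5 & 67.25 & 7.02\\
4 & 8 & 3 & 2 & 147.25 & 32.03\\
4 & 9 & 3 & 4 & 157.75 & 17.76\\
5 & 9 & 3 & 2.5 & 157.75 & 17.76\\
\hline\hline
\end{tabular}
\end{table}

In particular, if the fixed-point pressure is evaluated through leading order, the DFI holds in all cases. The leading correction is always more than four times what is needed.

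The three families of Ref.~\cite{ss} have $p=0$ and fall under (a). That paper also considers two other endpoints for $S+(N+4)\bar F$: symmetric confinement and the color-flavor-locked phase. They have $4\Delta f=15N^2+7N-50$ and $15N^2-25N-12$, respectively \cite{acss,ads}, and both are positive for $N\ge3$. By (\ref{vstep}), both endpoints obey the DFI for every $W$ that condenses completely.

\subsection{Sensitivity at Small $N$}
\label{small}

Two details of the rules matter at the smallest ranks.

First, $(N,p)=(3,6)$ lies exactly at threshold, so by (\ref{thr}) it does not condense. If it did, the SU(2) descendant would be IR-free and $\Delta_0$ would be $-7/2$.

Second, in SU(2) the tensor $S$ is a real triplet, and $S\times S\to1$ is more attractive than $S\times\bar F\to F$. If one uses the triplet channel, it condenses for $p\le3$. This leaves two-color QCD with $k=3+p$ Dirac flavors, which also condenses. The two steps produce at most $2k^2-k$ NGBs, so together
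\begin{equation}
\delta\ge\tfrac{45}4+8k-2k^2 .
\end{equation}
This is positive for $p\le2$ and equals $-51/4$ for $p=3$. In the latter case the earlier steps contribute $(N-2)(11N-23)/4$, which is at least 24 for $N\ge5$. With this change of rule, Result 1 therefore holds except possibly for $p=3$ and $N=3,4$. These exceptions are inherited from a vectorial theory: the ladder estimate predicts condensation in SU(2) with six flavors, which the DFI forbids.

\section{Large-$N$ Limit}
\label{largeN}

\subsection{Dependence on the Threshold}

Let $N\to\infty$ with $r=p/N$ fixed. Since the ladder estimate is rough, suppose only that $Sp_M$ condenses when $p/M<r_c$, for some $3/2<r_c<9/2$. The ladder value is $r_c=2.94$. For $r<r_c$ the sequence stops at $M/N=r/r_c$, and
\begin{equation}
\frac{\Delta_0}{N^2}=\frac14\Big(1-\frac r{r_c}\Big)\Big(11+\frac{11r}{r_c}-8r\Big).
\end{equation}
This replaces the value $(15-8r)/4$ of Refs.~\cite{as,ss}.

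If $r_c\le11/4$, then $\Delta_0\ge0$ for all $r<r_c$, and (\ref{P}) is not needed. For larger $r_c$, Eqs.~(\ref{D0}), (\ref{f0}) and (\ref{e1sp}) give
\begin{gather}
\frac{-\Delta_0}{M^2}\le\frac{(4r_c-11)^2}{44},\qquad \frac{f_0}{M^2}=\frac{37}8+\frac72r_c,\\
\frac{\epsilon_1}{M^2}=\frac{5(9-2r_c)(9+5r_c)}{13(2r_c-3)} .
\end{gather}
At $r_c=2.94$ these are $0.0131$, $14.9$ and $9.9$. A pressure reduction of 0.09\% is then enough.

The first expression increases with $r_c$ and the last decreases. At $r_c=17/4$ they are $0.82$ and $1.06$. So at leading order in the pressure, the DFI holds for every $r_c\le17/4$. This allows a critical coupling more than ten times smaller than the ladder estimate.

\subsection{Other Chiral Sectors}

The same mechanism works when the chiral sector contains one $S$, any number $t\ge0$ of copies of $A$, and the $\bar F$ fields needed to cancel the anomaly. At large $N$ the vectorlike two-index fermions condense first, with $\Delta C_2\simeq2N$ and $O(1)$ NGBs. After that the MAC is $S\times\bar F\to F$.

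Put $k=1+t$. At the SU($M$) stage, let there be $n$ copies of $\bar F$ and $\nu M$ copies of $F$ and $\bar F$ in total. Anomaly cancellation gives $2n=(\nu+k)M$. At leading order, (\ref{thr}) becomes $\nu<8-1.12k$, or $n<(4-0.06k)M$. Since $n\ge kM$, only $k\le3$ can condense. The last step has
\begin{equation}
\delta=\tfrac{15}2M-2n\ge-(0.5-0.12k)M,
\end{equation}
and each earlier step exceeds the next by $11/2$. The negative steps thus total at most $(0.5-0.12k)^2M^2/11$ in magnitude. The final theory has $f_0=(16-1.085k)M^2$. A pressure reduction of 0.09\% again ensures the DFI, for every $t$ and every vectorlike subsector.

The tensor $S$ is essential. With a single $A$ in its place, the MAC is $F\times\bar F\to1$, and no weakly coupled descendant appears. That flow violates the DFI for $r>2.83$ \cite{ads}, slightly below the ladder threshold. Violations have also been found for phases of models with three two-index tensors \cite{bk}.

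\section{Bound Independent of the Condensation Channel}
\label{higgs}

We now drop both rules. By an \emph{IR-free Higgs phase} we mean one whose massless particles are of three kinds:
\begin{enumerate}
\item the gauge bosons of a subgroup $H\subset G$;
\item any subset of the original fermion components;
\item NGBs of the flavor group $G_{fl}$.
\end{enumerate}
Every simple factor of $H$ must have $b_1\le0$. The condensates may involve any number of fields. This class includes complete breaking, color-flavor locking, and the Abelian and IR-free non-Abelian phases considered in Refs.~\cite{bk,kbl}. Counting all fermions and all flavor generators gives
\begin{equation}
\Delta f\ge2(\dim G-\dim H)-\dim G_{fl}.
\label{crude}
\end{equation}

\noindent\textbf{Result 2.} \emph{Let $G$ be any compact simple group, and let $x=2T(V)/[11C_2(G)]<1$. In every IR-free Higgs phase, $\dim H\le\dim G/(3-2x)$. Consequently}
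\begin{equation}
\Delta f\ge\frac{4(1-x)}{3-2x}\,\dim G-\dim G_{fl}.
\label{bound}
\end{equation}

\emph{Proof.} Choose generators orthonormal in the Killing form of $G$. The structure constants are then totally antisymmetric, and $\sum_{BC}f_{ABC}^2=1$ for each $A$. Let $a,b,c$ label generators of $H$, each lying in a simple factor or in the center. Let $i,j$ label the remaining generators. Since $H$ is a subgroup, $f_{abi}=0$. Define $Z=\sum_{aij}f_{aij}^2$.

For a generator $X_a$ in a simple factor, $b_1\le0$ implies
\begin{equation}
11\,{\rm tr}_{{\rm ad}H}X_a^2\le2\,{\rm tr}_VX_a^2=11x\,{\rm tr}_{{\rm ad}G}X_a^2 .
\end{equation}
Here we used that the massless fermions contribute no more than all of $V$. Thus $\sum_{bc}f_{abc}^2\le x$, which holds trivially for central generators too. The normalization condition for $A=a$ then gives $Z\ge(1-x)\dim H$.

For $A=i$, the normalization condition gives $2\sum_{aj}f_{iaj}^2\le1$. This is the standard bound on the Casimir of an isotropy representation \cite{wz}. Summing over $i$ gives $2Z\le\dim G-\dim H$.

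The two bounds on $Z$ yield $(3-2x)\dim H\le\dim G$. Inserting this in (\ref{crude}) proves (\ref{bound}).

\medskip

We give three applications.

(i) The theory $S+(N+4)\bar F$ has $x=2(N+3)/(11N)$ and $\dim G_{fl}=(N+4)^2$. The right side of (\ref{bound}) is
\begin{equation}
\frac{7N^3-244N^2-404N+216}{29N-12},
\end{equation}
which is positive for $N\ge37$. Combine this with (\ref{vstep}). For $p=0$, $N\ge37$ and any $W$, once $W$ has condensed, \emph{every} IR-free Higgs phase obeys the DFI.

(ii) If $H$ is Abelian or trivial, no assumption about $W$ condensing is needed. For $p=0$ and $N\ge17$, Eq.~(\ref{AF}) and $T\ge(N-2)/2$ allow at most nine multiplets in $W$. Hence $\dim G_{fl}\le(N+4)^2+99$. With $\dim H\le N-1$, Eq.~(\ref{crude}) gives $\Delta f\ge N^2-10N-115>0$.

(iii) The theory $A+(N-4)\bar F$ has $x<2/11$ and $\dim G_{fl}=(N-4)^2$. The coefficient in (\ref{bound}) exceeds $36/29$, so every IR-free Higgs phase obeys the DFI for all $N\ge5$.

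\section{Conclusions}
\label{concl}

We have analyzed SU($N$) theories with fermions $S+(N+4)\bar F$ and an arbitrary vectorlike subsector. On the expected flow they all obey the degree-of-freedom inequality, so the special representations chosen in Ref.~\cite{ss} are not needed. The conflict with the MAC reported for the $Sp$ theory is removed once the breaking sequence is stopped where the coupling becomes subcritical. For $p\ge3$ that sequence ends in an interacting conformal theory, accompanied by free fermions and NGBs.

In a narrow range of $p$, the result depends on condition (\ref{P}) for the fixed-point pressure. We have compared that condition with the leading perturbative term but have not derived it nonperturbatively. The result concerns the MAC flow, and does not lift the known DFI restriction on symmetric confinement in the $Sp$ theory \cite{acss}. For the theories listed in Sect.~\ref{higgs}, the inequality holds in every IR-free Higgs phase, whichever condensates produce it.

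\appendix
\section{Relevant Group Invariants}
\label{app}

For SU($N$), with $[k]$ the rank-$k$ antisymmetric tensor, $F=[1]$ and $A=[2]$,
\begin{gather}
C_2([k])=\frac{k(N-k)(N+1)}{2N},\quad T([k])=\frac12\binom{N-2}{k-1},\\
C_2(S)=\frac{(N+2)(N-1)}N,\quad T(S)=\frac{N+2}2 ,
\end{gather}
and $C_2=T=N$ for the adjoint. A Young diagram with $s$ boxes has $C_2=\frac12(sN-s^2/N)+\sum(\text{column}-\text{row})$, where the sum runs over its boxes. This gives all the channel strengths quoted in the text.

The dimension $d$ and the Casimir increase with each Dynkin label, and hence so does $T=C_2d/(N^2-1)$. The labels of any higher representation are at least those of $S$, $\bar S$, the adjoint, or some $[k]$ with $2\le k\le N-2$. For $N\ge4$, the smallest $d$, $C_2$ and $T$ among higher representations are therefore those of $A$. For $N=3$ they are $6$, $3$ and $5/2$. In all cases $d\ge3N/2$ and $T\ge1$.

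An irreducible representation is pseudoreal exactly when it is self-conjugate, $N\equiv2\pmod4$, and its middle Dynkin label is odd. Its highest weight is then $\omega_{N/2}+\mu$, where the $\omega_j$ are the fundamental weights. Either $\mu=0$, or the labels of $\mu$ are at least those of some $\omega_j+\omega_{N-j}$ with $1\le j\le N/2$.

For $N=6,10,14$, the index of $[N/2]$ is $3$, $35$, $462$, while the bound in (\ref{AF}) is $24$, $42$, $60$. The index grows exponentially, so $N\ge14$ is excluded. If $\mu\ne0$, the Casimir is at least $C_2([N/2])+N$. For $N=6$ the dimension is then at least 105, giving $T>33$. For $N=10$ it is at least 252, giving $T>60$. Both violate (\ref{AF}), so only the 20 and the 252 remain.

\end{document}
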